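\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\newcommand{\nb}[1]{{#1}^{\langle A\rangle}}
\newcommand{\nbb}[1]{{#1}^{\langle\!\langle A\rangle\!\rangle}}

\begin{document}

\title[Wigner's theorem and the continuum hypothesis]{Wigner's theorem for a set of quantum angles and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space of dimension at least three. By theorems of Uhlhorn, Geh\'er and Geh\'er--Mori, a bijection of the pure states of $H$ that preserves one fixed quantum angle in both directions is induced by a unitary or an antiunitary operator. We ask whether the fixed angle may be replaced by an arbitrary non-trivial set of angles. We prove that it may, in every dimension, if the set is closed, open, countable or co-countable. At the next level of the Borel hierarchy the question is undecidable. Namely, we construct an explicit $F_\sigma$ set of angles for which the Wigner-type theorem, in any given finite dimension at least three, is equivalent to the negation of the continuum hypothesis.
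\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Throughout the paper $H$ is a complex Hilbert space with $\dim H\geq 3$, and $P(H)$ is the set of its one-dimensional subspaces, which we call (pure) \emph{states}. The state spanned by a unit vector $v$ is denoted by $[v]$. The \emph{transition probability} between two states is
$$
p([u],[v]):=|\langle u,v\rangle|^2,
$$
and their \emph{quantum angle} is $\arccos\sqrt{p([u],[v])}$. We regard $P(H)$ as a metric space with the quantum angle as distance. The two quantities determine each other, and we shall mostly work with $p$.

A \emph{Wigner symmetry} is a map of the form $[v]\mapsto[Uv]$, where $U$ is a unitary or an antiunitary operator on $H$. These maps owe their place in quantum mechanics to the following result.

\begin{theorem}[Wigner, \cite{W}]
Every bijection $\phi\colon P(H)\to P(H)$ such that $p(\phi(x),\phi(y))=p(x,y)$ for all states $x,y$ is a Wigner symmetry.
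\end{theorem}

Uhlhorn discovered that it is enough to preserve orthogonality. The corresponding question for other angles was taken up by Li, Plevnik and \v{S}emrl \cite{LPS}. For complex spaces it was answered by Geh\'er for angles up to $\frac{\pi}{4}$, and by Geh\'er and Mori for the remaining ones.

\begin{theorem}[Uhlhorn \cite{U}, Geh\'er \cite{G}, Geh\'er--Mori \cite{GM}]\label{thm:one}
Let $0\leq a<1$. If a bijection $\phi\colon P(H)\to P(H)$ satisfies
$$
p(x,y)=a\iff p(\phi(x),\phi(y))=a\qquad(x,y\in P(H)),
$$
then it is a Wigner symmetry.
\end{theorem}

Wigner's assumption has also been relaxed in other ways. In finite dimensions it suffices to preserve orthogonality in one direction, without bijectivity (see \cite{PV}), and for surjective maps it suffices not to increase angles \cite{MS}.

Theorem \ref{thm:one} says that the answers to a single yes-or-no question, ``is the transition probability equal to $a$?'', determine the geometry of $P(H)$. It suggests that the particular question should not matter. This leads to the general form of Uhlhorn's problem. We call a set $A\subset[0,1)$ \emph{non-trivial} if it is neither empty nor all of $[0,1)$. (The value $1$ only detects the equality of states.)

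\begin{problem}\label{prob}
Let $A\subset[0,1)$ be non-trivial, and let $\phi\colon P(H)\to P(H)$ be a bijection with
\begin{equation}\label{eq:pres}
p(x,y)\in A\iff p(\phi(x),\phi(y))\in A\qquad(x,y\in P(H)).
\end{equation}
Must $\phi$ be a Wigner symmetry?
\end{problem}

Every unitarily invariant relation between two different states arises from a set $A$ in this way. No continuity or measurability is required of $\phi$, and $\phi$ is not assumed to preserve any individual value of $p$. Our first result is a positive answer for large classes of sets.

\begin{theorem}\label{thm:pos}
Let $H$ be a complex Hilbert space with $\dim H\geq3$. Assume that the non-trivial set $A$ is closed in $[0,1)$, open in $[0,1)$, countable, or co-countable. Then every bijection of $P(H)$ that satisfies \eqref{eq:pres} is a Wigner symmetry.
\end{theorem}

For example, $A$ may be an interval, as when an angle is known only up to a tolerance. It may also be any Cantor set, or the set of rational numbers in $[0,1)$. One might now expect the same conclusion for all Borel sets, or at least for countable unions of closed sets. Our main result shows that already for one such set, and already for a three-level quantum system, the usual axioms of set theory (ZFC) do not decide the problem.

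\begin{theorem}\label{thm:main}
There is a non-empty $F_\sigma$ set $A_*\subset(0,1)$ of Lebesgue measure zero such that, for every complex Hilbert space $H$ with $3\leq\dim H<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] every bijection of $P(H)$ that satisfies \eqref{eq:pres} with $A=A_*$ is a Wigner symmetry,
\item[(ii)] the continuum hypothesis is false.
\end{itemize}
If the continuum hypothesis holds, then \textup{(i)} also fails for the separable infinite-dimensional Hilbert space.
\end{theorem}

The set $A_*$ is built by an algorithm from intervals with rational endpoints, so its definition involves no set-theoretic assumption. By the theorems of G\"odel and Cohen, statement (i) is independent of ZFC. Thus the answer to Problem \ref{prob} is positive on the first level of the Borel hierarchy, whereas the second level contains an undecidable instance. We do not know of an earlier independence result among Wigner-type theorems for pure states. There is a well-known parallel in operator algebras: the Calkin algebra has outer automorphisms under the continuum hypothesis \cite{PW}, and consistently has none \cite{Fa}.

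Our proofs use the following extension of the $\alpha$-sets of \cite{G,GM}.

\begin{definition}[$A$-set]
Two states $x,y$ are adjacent if $p(x,y)\in A$. The $A$-set of $S\subset P(H)$ is the set $\nb{S}$ of all states that are adjacent to every element of $S$. We put $\nbb{S}:=\nb{(\nb{S})}$. The group of all bijections satisfying \eqref{eq:pres} is denoted by $G_A$.
\end{definition}

The group $G_A$ contains the Wigner symmetries, and $\phi(\nb{S})=\nb{\phi(S)}$ for all $\phi\in G_A$.

Geh\'er and Mori recognise certain circles in $P(H)$ from the double-$\alpha$-sets of triples of states. Circles are central here too, but for general $A$ finite configurations do not suffice. Indeed, for $A_*$ every pattern of adjacency to a countable set of states is realised by some state (Lemma \ref{lem:sat}).

The plan is as follows. Section \ref{sec:2} collects tools, the most important of which finds a circle inside the image of an $A$-set. In Section \ref{sec:3} we prove Theorem \ref{thm:pos} for closed sets by an automatic continuity argument, and in Section \ref{sec:4} we prove it for countable sets. The other two cases follow by taking complements. In Section \ref{sec:5} we construct $A_*$. In Section \ref{sec:6} we show that, although countable sets of states carry no geometric information for $A_*$, sets of cardinality $\aleph_2$ carry enough to recognise circles. This gives Theorem \ref{thm:main}.

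\section{Some auxiliary results}\label{sec:2}

Let $\T$ be the complex unit circle. If $M\subset H$ is a subspace, we regard $P(M)$ as a subset of $P(H)$, and we call it a \emph{projective line} when $\dim M=2$. As in \cite{GM}, a \emph{circle} is a set
$$
C=\{[ce_1+\lambda de_2]\colon\lambda\in\T\},
$$
where $e_1,e_2$ are orthonormal, $c,d>0$ and $c^2+d^2=1$. The Bloch representation identifies a projective line with a round two-dimensional sphere, and its circles with the ordinary circles on that sphere. In particular, three different states are collinear if and only if they lie on a circle. The circles with $c=d$, called \emph{great circles}, are the geodesics of $P(H)$. Any two different states can be written as $[ce_1\pm de_2]$ with $c\geq d$, and then their transition probability is $(2c^2-1)^2$.

Whenever a circle $C$ is given as above, $\ell$ denotes the projective line containing it, $e_3$ is a unit vector orthogonal to $e_1,e_2$, and $v_j:=\langle v,e_j\rangle$ for $v\in H$. We have
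\begin{equation}\label{eq:circle}
|\langle v,ce_1+\lambda de_2\rangle|^2=c^2|v_1|^2+d^2|v_2|^2+2cd\operatorname{Re}(\lambda v_1\overline{v_2}).
\end{equation}
This function of $\lambda$ is constant if $v_1v_2=0$. Otherwise it takes each value at most twice, and its range is the interval with endpoints $(c|v_1|\pm d|v_2|)^2$. For $0\leq a<c^2$ we set
$$
D_a:=\left\{\left[\frac{\sqrt a}{c}\,e_1+\sqrt{1-\frac{a}{c^2}}\;h\right]\colon h\perp\{e_1,e_2\},\ \|h\|=1\right\}.
$$
This set is closed and connected, and $p(x,y)=a$ for all $x\in C$, $y\in D_a$.

\begin{lemma}\label{lem:axis}
Let $0<a<c^2$, and assume that $p([v],\cdot)$ is constant on a non-empty relatively open subset of $D_a$. Then
\begin{itemize}
\item[(i)] either $[v]\in\ell$, and the constant is $a|v_1|^2/c^2$,
\item[(ii)] or $\dim H=3$, $v_1=0$, and the constant is $(1-a/c^2)|v_3|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function is real analytic along each geodesic of the unit sphere of $\{e_1,e_2\}^\perp$, so it is constant on $D_a$. Suppose that the component $v'$ of $v$ in $\{e_1,e_2\}^\perp$ is non-zero. Applying \eqref{eq:circle} to the circle in $D_a$ given by $h=\lambda v'/\|v'\|$, we get $v_1=0$. Then $|\langle v',h\rangle|$ does not depend on $h$, which forces $\dim H=3$. The values are read off from the definition of $D_a$.
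\end{proof}

The hypothesis of the next lemma is known in phase retrieval as the complement property, see \cite{BCE}. The proof is the classical argument for Hopf's lemma on non-singular complex bilinear maps.

\begin{lemma}\label{lem:finite}
Let $\dim M<\infty$, and assume that $W\subset P(M)$ is not covered by two proper subspaces of $M$. Then for every $f\colon W\to\R$ there are only finitely many $y\in P(M)$ such that $p(y,\cdot)|_W$ is a scalar multiple of $f$.
\end{lemma}

\begin{proof}
For a linear operator $B$ on $M$ let $\Lambda(B)$ be the function $[u]\mapsto\langle Bu,u\rangle$ on $W$. The map $\Lambda$ is complex linear. If $B=\langle\cdot,w\rangle v$ has rank one, then $\langle Bu,u\rangle=\langle u,w\rangle\langle v,u\rangle$, so $\Lambda(B)\neq0$ by the hypothesis. Put $V:=\Lambda^{-1}(\C f)$. The kernel of $\Lambda$ has codimension at most one in $V$. Hence the rank-one operators in $V$ form a complex projective variety which is empty or misses a hyperplane of the projective space of $V$. Such a variety is finite. It contains the projections onto the states $y$ in question.
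\end{proof}

Let us identify each state with its rank-one projection. Then every function $p(y,\cdot)$ is the restriction of a real linear functional on the finite-rank self-adjoint operators.

\begin{definition}[Spread set]
An infinite set $W\subset P(H)$ is spread if its states span a finite-dimensional subspace of $H$, and every proper affine subspace of the real affine hull of $W$ contains fewer than $\#W$ elements of $W$.
\end{definition}

Every infinite set $W$ of states with finite-dimensional span has a spread subset of the same cardinality. To find one, intersect $W$ with an affine subspace of least dimension that contains $\#W$ of its elements.

\begin{lemma}\label{lem:key}
Let $\phi\in G_A$, let $C$ be a circle, and let $\cD\subset\nb{C}$ be a non-empty Baire space. Assume that $\phi(C)$ contains a spread set $W$ such that the functions $p(y,\cdot)|_W$, $y\in\nb{W}$, are scalar multiples of countably many functions. Then there is a set $T\subset\cD$, non-meagre in $\cD$, such that $\phi(\nb{T})$ contains a circle that meets $\phi(C)$.
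\end{lemma}

\begin{proof}
Let $M$ be the span of the states in $W$. For $y\in P(M)$ the function $p(y,\cdot)$ is not identically zero on $W$, so it vanishes at fewer than $\#W$ elements of $W$. Thus Lemma \ref{lem:finite} applies. It gives countably many unit vectors $b_j\in M$ with
$$
\phi(\cD)\subset\nb{W}\subset\bigcup_jP(\C b_j\oplus M^\perp).
$$
Hence there are a non-meagre $T\subset\cD$ and a unit vector $b\in M$ such that $\phi(T)\subset P(\C b\oplus M^\perp)$. Choose a state in $W$ that is neither equal nor orthogonal to $[b]$. It has the form $[c'b+d'e]$, where $c',d'>0$ and $e\in M$ is a unit vector orthogonal to $b$. By \eqref{eq:circle}, for each $y\in\phi(T)$ the function $p(y,\cdot)$ is constant on the circle $\{[c'b+\lambda d'e]\colon\lambda\in\T\}$. Its value at $\lambda=1$ lies in $A$. So this circle is contained in $\nb{\phi(T)}=\phi(\nb{T})$.
\end{proof}

The last lemma of this section explains why it is enough to recognise projective lines.

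\begin{lemma}\label{lem:coll}
Assume that $A$ has empty interior and meets $(0,1)$. If $\phi\in G_A$ maps projective lines onto projective lines, then it is a Wigner symmetry.
\end{lemma}

\begin{proof}
By the fundamental theorem of projective geometry (see \cite{Fau}), $\phi$ is induced by a bijection $B\colon H\to H$ which is semilinear with respect to some field automorphism of $\C$. Fix a unit vector $e$ and write $\phi([e])=[e_1]$. By Uhlhorn's theorem it suffices to prove $B(e^\perp)=e_1^\perp$.

Let $R_e$ be the unitary reflection $v\mapsto v-2\langle v,e\rangle e$. Then $BR_eB^{-1}$ is the linear map $v\mapsto v-2f(v)e_1$, where $f$ is the linear functional with kernel $B(e^\perp)$ and $f(e_1)=1$. Consequently
$$
R_{e_1}BR_eB^{-1}\colon v\mapsto v+2\big(f(v)-\langle v,e_1\rangle\big)e_1
$$
induces some $\tau\in G_A$, which fixes $[e_1]$. If $B(e^\perp)\neq e_1^\perp$, then $f(e_2)\neq0$ for a unit vector $e_2\perp e_1$. Choose $c,d>0$ with $c^2\in A$ and $c^2+d^2=1$. The state $\tau([ce_1+\lambda de_2])$ is spanned by $(c+2\lambda df(e_2))e_1+\lambda de_2$. Its transition probability to $[e_1]$ is a non-constant continuous function of $\lambda\in\T$ with values in $A$. This is impossible, as $A$ contains no interval.
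\end{proof}

\section{The structure of preservers in the closed case}\label{sec:3}

In this section $A$ is non-trivial and closed in $[0,1)$. We add the point $1$ to $A$. This does not change $G_A$, and it makes $A$ compact and all $A$-sets closed. By Uhlhorn's theorem we may assume that $A$ meets $(0,1)$. A \emph{gap} is a connected component of $[0,1]\setminus A$. Our aim is to show that the elements of $G_A$ are continuous on great circles. The first lemma is only needed in infinite dimensions.

\begin{lemma}\label{lem:compact}
Assume that $0\in A$. If $\phi\in G_A$ and $2\leq\dim M<\infty$, then $\phi(P(M))$ is relatively compact.
\end{lemma}

\begin{proof}
Suppose not. Then there are states $x_n\to x$ in $P(M)$ such that $\phi(x_n)=[z_n]$, where $z_n$ converges weakly to a vector $b$ with $\|b\|<1$. Write $\phi(x)=[z]$ and $\kappa:=|\langle b,z\rangle|^2<1$. We claim that
\begin{equation}\label{eq:scale}
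\kappa t\in A\implies t\in A\qquad(0\leq t<1).
\end{equation}
Let $V$ be the span of $z$ and $b$, and let $f_n$ be the component of $z_n$ in $V^\perp$. The sequence $(f_n)$ is weakly null and $\|f_n\|^2\to1-\|b\|^2>0$, so after passing to a subsequence it is a Riesz sequence. Fix $t$. After passing to a further subsequence, the equations
$$
\langle f_n,h\rangle=\sqrt t\,\langle b-z_n,z\rangle\qquad(n=1,2,\dots)
$$
have a solution $h$ in the closed span of the $f_n$ with $\|h\|^2\leq1-t$, because the $\ell^2$-norm of the right-hand sides can be made arbitrarily small. We may also assume that this span is a proper subspace of $V^\perp$. Adding to $h$ a vector of $V^\perp$ orthogonal to all $f_n$, we arrange $\|h\|^2=1-t$. The state $y:=[\sqrt t\,z+h]$ satisfies $p(y,[z_n])=\kappa t$ for all $n$, and $p(y,[z])=t$. If $\kappa t\in A$, then $\phi^{-1}(y)$ is adjacent to every $x_n$, hence to $x$. This proves \eqref{eq:scale}.

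As $0\in A\neq[0,1]$, we have $\kappa>0$. Fix a gap $I$. By \eqref{eq:scale}, all the intervals $\kappa^jI$, $j\geq0$, miss $A$. Hence there is an $\eta>0$ such that each interval $[0,m]$, $0<m\leq1$, contains an interval of length $\eta m$ disjoint from $A$.

Let $S$ be a finite $\frac\eta3$-net in $P(M)$. If the projection of a unit vector $v$ onto $M$ has squared norm $m>0$, then $p([v],\cdot)$ is an $m$-Lipschitz function from $P(M)$ onto $[0,m]$. So it takes a value outside $A$ somewhere on $S$. Therefore $\nb{S}=P(M^\perp)$, and $P(M)\subset\nbb{S}$. Let $N$ be the span of the states in $\phi(S)$. Since $0\in A$ and $A$ contains no interval $[0,m]$ with $m>0$, we obtain
$$
\phi(P(M))\subset\nbb{\phi(S)}\subset\nb{P(N^\perp)}=P(N).
$$
But $P(N)$ is compact, a contradiction.
\end{proof}

For $Z\subset P(H)$ let $\cN(Z)$ be the set of states adjacent to at least one element of $Z$. This operation commutes with the elements of $G_A$, and $\cN(Z)$ is closed if $Z$ is compact. If $C$ is a circle and $a\in A\cap(0,c^2)$, then $\cN(C)$ has non-empty interior. Indeed, by \eqref{eq:circle} it contains all $[v]$ with
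$$
\big|c|v_1|-d|v_2|\big|<\sqrt a<c|v_1|+d|v_2|.
$$

\begin{lemma}\label{lem:fat}
There is a set $F\subsetneq P(H)$ with non-empty interior such that $\phi(F)$ is closed for every $\phi\in G_A$.
\end{lemma}

\begin{proof}
If $A$ has non-empty interior, take $F=\nb{\{y\}}$ for any state $y$. So let $A$ be nowhere dense. Then a continuous function from a connected space into $A$ is constant.

\emph{Case 1. When $A$ has a least positive element $a$.} Take a circle $C$ with $0<1-a/c^2<a$, and put $s:=\sqrt{1-a/c^2}$. If $\|v\|\leq1$, if $h\perp\{e_1,e_2\}$ is a unit vector, and if
\begin{equation}\label{eq:tiny}
\left|\left\langle v,\tfrac{\sqrt a}{c}e_1+\lambda sh\right\rangle\right|^2\in A\qquad(\lambda\in\T),
\end{equation}
then $\langle v,h\rangle=0$. Indeed, \eqref{eq:circle} gives $v_1\langle v,h\rangle=0$. If $v_1=0$, then the number in \eqref{eq:tiny} is $s^2|\langle v,h\rangle|^2<a$, so it is zero.

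Suppose first that $0\in A$. Put $Z:=\nb{D_a}$, so that $C\subset Z\subset\ell$, and let $F:=\cN(Z)$. Each $\phi(Z)$ is an $A$-set, hence closed, and so it is compact by Lemma \ref{lem:compact}. Thus $\phi(F)$ is closed. Since $A$ contains no interval, $Z\neq\ell$. Pick orthogonal states $[u],[u']\in\ell$ with $[u']\notin Z$. For $0<\varepsilon<a$ the state $x:=[\sqrt\varepsilon\,u+\sqrt{1-\varepsilon}\,e_3]$ satisfies $0<p(x,z)<a$ for all $z\in Z$. So $x\notin F$.

Suppose next that $0\notin A$. No vector $v$ in the closed unit ball satisfies both $|v_3|^2\in A$ and \eqref{eq:tiny} with $h=e_3$. These are closed conditions on the pair $(v_1,v_3)$, which ranges over a compact set. Hence there is a finite set $S\subset D_a$ such that $[e_3]\notin F:=\cN(\nb{S})$. This set $F$ contains $\cN(C)$. To see that $\phi(F)=\cN(\nb{\phi(S)})$ is closed, let $w_n\to w$ be unit vectors, and let $[u_n]$ be adjacent to $[w_n]$ and to all of $\phi(S)$. A weak limit $u$ of a subsequence of $(u_n)$ satisfies $|\langle u,w'\rangle|^2\in A$ for all $[w']\in\phi(S)\cup\{[w]\}$. If $\|u\|<1$, then $\dim H=\infty$, and we make $u$ a unit vector by adding a vector orthogonal to $u$ and to these finitely many states. Thus $[w]\in\phi(F)$.

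\emph{Case 2. When $0$ is an accumulation point of $A$.} Put $A_0:=A\cap(0,\frac14)$ and fix $a\in A_0$. Choose a circle $C$ with $\frac12<c^2<\frac34$ and $a/c^2\notin A$. Let $Z:=\nbb{C}\supset C$ and $F:=\cN(Z)$. For each $t\in A_0$ the set $\nb{C}$ contains $D_t$, and also the analogous set in which $(c,e_1)$ and $(d,e_2)$ are interchanged. Lemma \ref{lem:axis}, applied to both, gives $Z\subset\ell\cup\{[e_3]\}$. As before, Lemma \ref{lem:compact} shows that $\phi(F)$ is closed. It remains to find a state outside $F$.

Let $[v]\in Z\cap\ell$, and set $r:=|v_1|^2$, $\rho:=r/c^2$, $\sigma:=(1-r)/d^2$. Then $\rho A_0\subset A$ and $\sigma A_0\subset A$. In particular $r\neq1$. If $r\notin\{0,c^2\}$, then one of $\rho,\sigma$ lies in $(0,1)$ and the other exceeds $1$. Multiplying by the smaller one first, we see that every number $a\rho^j\sigma^k<\frac14$ with integers $j,k\geq0$ belongs to $A$. As $A$ is nowhere dense, $\log\rho/\log\sigma$ must be rational. This quotient is a non-constant analytic function of $r$ on each of the intervals $(0,c^2)$ and $(c^2,1)$. Therefore only countably many values of $r$ occur.

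By Baire's theorem there is a $t\in(0,1)$ such that $1-t\notin A$, and $t(1-r)\notin A$ for all these $r$. Then $[\sqrt t\,e_2+\sqrt{1-t}\,e_3]\notin F$.
\end{proof}

\begin{lemma}\label{lem:graph}
Every $\phi\in G_A$ has closed graph.
\end{lemma}

\begin{proof}
Assume that $x_n\to x$ and $\phi(x_n)\to\phi(y)$, where $t:=p(x,y)<1$. Let $F$ be as in Lemma \ref{lem:fat}. For every unitary $U$ the set $\phi(UF)$ is closed. So if $x$ is an interior point of $UF$, then $y\in UF$. The unitary group is transitive on ordered pairs with transition probability $t$. It follows that $y'\in F$ whenever $x'$ is an interior point of $F$ and $p(x',y')=t$. Moving the pair by unitaries close to the identity, we see that $y'$ is in fact an interior point of $F$.

Two different states that are close enough lie on a circle with $c^2>t$, so both have transition probability $t$ to any state in $D_t$. As $P(H)$ is connected, any two states can be joined by a finite chain in which consecutive members have transition probability $t$. Hence $F=P(H)$, a contradiction.
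\end{proof}

\begin{lemma}\label{lem:geod}
If the restriction of every $\phi\in G_A$ to every great circle is continuous, then $G_A$ consists of Wigner symmetries.
\end{lemma}

\begin{proof}
Fix $\phi\in G_A$. For a gap $I$ the set $\Pi_I:=\{(x,y)\colon p(x,y)\in I\}$ is open. It is also connected, being a continuous image of the product of $I$ and the set of orthonormal pairs. So any two of its elements can be joined within $\Pi_I$ by moving one state at a time along a geodesic arc. During such a move $p(\phi(x),\phi(y))$ varies continuously outside $A$. The same applies to $\phi^{-1}$. Hence there is a permutation $I\mapsto I'$ of the gaps such that $\phi\times\phi$ maps $\Pi_I$ onto $\Pi_{I'}$.

If $p(x,y)$ lies above $I$, then $p(x,\cdot)$ avoids $I$ on a shortest geodesic from $x$ to $y$. On the image path $p(\phi(x),\cdot)$ starts at $1$ and avoids $I'$, so $p(\phi(x),\phi(y))$ lies above $I'$. The converse holds by symmetry. Thus lying above, in, or below $I$ corresponds to lying above, in, or below $I'$, and $I\mapsto I'$ preserves the order of the gaps.

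Let $b<1$ be the least boundary point of $A$ relative to $[0,1]$. If $0\in A$, put $J:=[0,b]$, which is the set of values below all gaps. If $0\notin A$, put $J:=[0,b)$, which is the lowest gap. In both cases $\phi\in G_J$. Now $p(x,y)=b$ holds if and only if, on some great circle through $y$, every neighbourhood of $y$ contains a state $y'$ with $p(x,y')\in J$ and a state $y''$ with $p(x,y'')\notin J$. By continuity this implies $p(\phi(x),\phi(y))=b$, and likewise for $\phi^{-1}$. So Theorem \ref{thm:one} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos} for closed and open sets]
The complement of $A$ defines the same group, so we may keep the assumptions of this section. A map with closed graph and relatively compact range is continuous. If $\dim H<\infty$ or $0\in A$, the result therefore follows from Lemmas \ref{lem:compact}, \ref{lem:graph} and \ref{lem:geod}. Assume that $\dim H=\infty$ and $a:=\min A>0$.

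\emph{Case 1. When $a>\frac12$.} Write two different states $x,y$ as $[ce_1\pm de_2]$ with $c\geq d$. Then
$$
p([v],x)+p([v],y)=2c^2|v_1|^2+2d^2|v_2|^2\leq2c^2.
$$
So $\nb{\{x,y\}}$ is empty if $c^2<a$, and it equals $\{[e_1]\}$ if $c^2=a$. If $c^2>a$, it contains the infinite set $D_a$. Hence $G_A$ preserves the single transition probability $(2a-1)^2$, and Theorem \ref{thm:one} applies.

\emph{Case 2. When $a\leq\frac12$.} Let $C$ be a great circle. Choose an integer $m>1/a$ and orthonormal vectors $f_1,\dots,f_m$ orthogonal to $e_1,e_2$. Let $S$ consist of the states
$$
\left[\sqrt{2a}\,e_i\pm\sqrt{1-2a}\,f_j\right]\qquad(i=1,2,\ j=1,\dots,m).
$$
Clearly $C\subset\nb{S}$. The average of $p([v],\cdot)$ over this list is
$$
a\left(|v_1|^2+|v_2|^2\right)+\frac{1-2a}{m}\sum_{j=1}^m|\langle v,f_j\rangle|^2.
$$
If $[v]\in\nb{S}$, then the average is at least $a$, which forces $[v]\in\ell$. Then $2a|v_i|^2\geq a$ for $i=1,2$, so $[v]\in C$. Thus $\phi(C)=\nb{\phi(S)}$ for every $\phi\in G_A$.

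Let $N$ be the span of the states in $\phi(S)$. Suppose that $\phi(C)$ contains a state $[v+h]$ with $v\in N$ and $0\neq h\perp N$. Here $v\neq0$, as $0\notin A$. Then $\phi(C)$ contains all $[v+h']$ with $h'\perp N$, $\|h'\|=\|h\|$, and so it contains a homeomorphic copy of the two-dimensional sphere. By Lemma \ref{lem:graph} and the compactness of $C$, the map $\phi^{-1}$ injects this sphere continuously into a circle, which is impossible. Hence $\phi(C)\subset P(N)$. So $\phi|_C$ is continuous, and Lemma \ref{lem:geod} applies.
\end{proof}

\section{The structure of preservers in the countable case}\label{sec:4}

In this section $A\subset[0,1)$ is countable. By Theorem \ref{thm:one} we may assume that it has two elements $a'<a$, which we fix. A circle, written with $c\geq d$, will be called \emph{generic} if $c^2>a$ and $c^2$ does not belong to the countable field $\Q(A)$. We shall show that the image of a generic circle lies in a projective line, apart from at most one state. Sections \ref{sec:5} and \ref{sec:6} depend neither on this section nor on the previous one.

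\begin{lemma}\label{lem:count}
Let $C$ be a circle.
\begin{itemize}
\item[(i)] If $S\subset C$ is uncountable, then $\nb{S}=\nb{C}$.
\item[(ii)] Let $N$ be finite-dimensional with $\dim N^\perp\geq2$. If $S\subset P(N)$ and $\nb{S}\not\subset P(N)$, then $\nbb{S}\subset P(N)$.
\item[(iii)] If $C$ is generic and $\phi\in G_A$, then $\phi(C)$ contains a spread set $W$ with $\#W=\aleph_1$. Each function $p(y,\cdot)$ with $y\in\nb{W}$ is constant on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-constant function \eqref{eq:circle} takes values in $A$ at only countably many points. This gives (i).

For (ii), let $[v+h]\in\nb{S}$ with $v\in N$ and $0\neq h\perp N$. All states $[v+h']$ with $h'\perp N$, $\|h'\|=\|h\|$ belong to $\nb{S}$. So for $[w]\in\nbb{S}$ the number $|\langle w,v\rangle+\langle w,h'\rangle|$ takes only countably many values. If $w\notin N$, then $\langle w,h'\rangle$ fills a disc, a contradiction.

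For (iii), suppose that every finite-dimensional subspace contains only countably many states of $\phi(C)$. A function \eqref{eq:circle} is determined by its values at three points. So, given three states of $C$, only countably many such functions take values in $A$ at all three. Consequently, for all but countably many choices of a fourth state in $C$, the resulting set $S$ satisfies $\nb{S}=\nb{C}$. We can thus choose two such four-element sets $S_1,S_2$ for which the eight states of $\phi(S_1)$ and $\phi(S_2)$ are linearly independent. The non-empty set $\nb{\phi(S_1)}=\nb{\phi(S_2)}$ cannot lie in the spans of both $\phi(S_1)$ and $\phi(S_2)$. By (ii), $\phi(C)$ lies in one of these spans, a contradiction. This proves the existence of $W$. If $y\in\nb{W}$, then some level set of $p(y,\cdot)$ in $W$ is uncountable, so it is all of $W$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $\dim H\geq4$. If $C$ is a generic circle and $\phi\in G_A$, then $\phi(C)$ lies in a projective line.
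\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}(iii) we can apply Lemma \ref{lem:key} with $\cD=D_a$. We get a non-meagre $T\subset D_a$ and a circle $C_*\subset\phi(\nb{T})$ that meets $\phi(C)$. If $[v]\in\nb{T}$, then some level set of $p([v],\cdot)$ in $D_a$ has non-empty interior. By Lemma \ref{lem:axis}, $[v]\in\ell$ and $a|v_1|^2/c^2\in A$. So $\nb{T}$ is covered by $[e_1]$, $[e_2]$ and countably many circles of the form $\{[c_1e_1+\lambda d_1e_2]\colon\lambda\in\T\}$. For one of these circles, say $C_1$, the set $\phi(C_1)\cap C_*$ is uncountable. Lemma \ref{lem:count}(i) gives $\phi(\nbb{C_1})=\nbb{C_*}$.

Hence $\nbb{C_1}$ meets $C$. It is invariant under the unitaries that fix $e_2^\perp$ pointwise, so it contains $C$. Thus $\phi(C)\subset\nbb{C_*}$. The set $\nb{C_*}\supset\phi(T)$ is infinite, and by \eqref{eq:circle} it has at most two elements on the projective line of $C_*$. By Lemma \ref{lem:count}(ii), $\nbb{C_*}$ lies in this line.
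\end{proof}

In dimension three the double-$A$-set of a circle need not be collinear, as observed in \cite[Lemma 4.2]{GM}, and we need another argument. In this dimension $L^\perp$ denotes the unique state orthogonal to a projective line $L$.

\begin{lemma}\label{lem:three}
Let $\dim H=3$. If $C$ is a generic circle and $\phi\in G_A$, then $\phi(C)\subset L\cup\{L^\perp\}$ for a projective line $L$.
\end{lemma}

\begin{proof}
Put $Z:=\nbb{C}$. If $[v]\in Z\setminus\ell$, then $v_1=0$ by Lemma \ref{lem:axis}. Using $D_a$ and $D_{a'}$, we see that $(1-a/c^2)|v_3|^2$ and $(1-a'/c^2)|v_3|^2$ are different non-zero elements of $A$. Taking their quotient gives $c^2\in\Q(A)$, a contradiction. So $Z\subset\ell$. This has the following consequence.

\smallskip
$(*)$ \emph{If $S\subset Z$ has three elements, then only countably many sets occur as $Z\cap\nb{\{y\}}$ with $y\in\nb{S}$.}
\smallskip

Indeed, $p(y,\cdot)|_\ell$ is the quadratic form of a singular Hermitian $2\times2$ matrix. The Hermitian matrices whose forms have prescribed values on $S$ make up a real line $B_0+\R B_1$. The form of $B_1\neq0$ vanishes at three different states, so $\det B_1<0$, and the line contains at most two singular matrices. As $A$ is countable, $(*)$ follows. Clearly $(*)$ passes from $Z$ to $\phi(Z)$.

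Take $W$ as in Lemma \ref{lem:count}(iii). The set $\nb{W}\supset\phi(D_a)$ is infinite, so by Lemma \ref{lem:finite} the spread set $W$ does not span $H$. Hence $W$ lies in a projective line $L$. For $y\in\nb{W}\setminus\{L^\perp\}$, it lies in a level set of $p(y,\cdot)|_L$, which is a circle
$$
C_1=\{[c_1f_1+\lambda d_1f_2]\colon\lambda\in\T\}.
$$
Complete $f_1,f_2$ to an orthonormal basis by $f_3$. By Lemma \ref{lem:count}(i) we have $\phi(Z)=\nbb{C_1}$, and $\nb{C_1}$ is infinite. Both sets are invariant under the unitaries that are diagonal in this basis. By \eqref{eq:circle}, after interchanging the roles of $f_1$ and $f_2$ if necessary, $\nb{C_1}$ contains a circle $\{[\alpha f_1+\lambda\beta f_3]\colon\lambda\in\T\}$. So each state of $\phi(Z)$ is orthogonal to $f_1$ or to $f_3$. If $\phi(Z)\not\subset L\cup\{[f_3]\}$, then $\phi(Z)$ contains a second circle
$$
C_3=\{[c_3f_3+\lambda d_3f_2]\colon\lambda\in\T\}.
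$$
We show that this contradicts $(*)$.

The numbers $a_1:=c_1^2\alpha^2$ and $a_3:=c_3^2\beta^2$ belong to $A$. For $r_1,r_2,r_3>0$ with $r_1^2+r_2^2+r_3^2=1$ put
$$
g_j(r):=\frac{a_j-c_j^2r_j^2-d_j^2r_2^2}{2c_jd_jr_jr_2}\qquad(j=1,3).
$$
If $\mu_1,\mu_3\in\T$ and $y=[\mu_1r_1f_1+r_2f_2+\mu_3r_3f_3]$, then by \eqref{eq:circle}
\begin{equation}\label{eq:gj}
p(y,[c_jf_j+\lambda d_jf_2])=a_j\iff\operatorname{Re}(\lambda\mu_j)=g_j(r).
\end{equation}
The open set $\Omega$ on which $|g_1|,|g_3|<1$ contains $(\alpha,\varepsilon,\sqrt{\beta^2-\varepsilon^2})$ for small $\varepsilon>0$. The functions $g_1,g_3$ are algebraically independent on the complex quadric $r_1^2+r_2^2+r_3^2=1$. To see this, note that $g_1$ has a pole along the irreducible curve $r_1=0$. A polynomial relation would therefore force $g_3$ to be constant on this curve. But there
$$
g_3=\frac{(a_3-c_3^2)r_3^2+(a_3-d_3^2)r_2^2}{2c_3d_3r_2r_3},
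$$
which is not constant since $a_3\neq c_3^2$. Hence $(g_1,g_3)$ has rank two somewhere in $\Omega$. So there are uncountably many $r\in\Omega$ with the same value of $g_1$ and pairwise different values of $g_3$.

For each such $r$ define $y$ as above, with $\operatorname{Re}\mu_j=g_j(r)$ and $\operatorname{Im}\mu_j>0$. By \eqref{eq:gj}, $y$ is adjacent to the states of $C_j$ with parameters $\lambda=1$ and $\lambda=\overline{\mu_j}^{\,2}$, for $j=1,3$. Three of these four states do not depend on $r$, and the fourth is different for different $r$. Each $y$ is adjacent to only countably many states of $C_3$. So uncountably many sets $\phi(Z)\cap\nb{\{y\}}$ occur, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos} for countable and co-countable sets]
We may assume that $A$ is countable. For a projective line $L$ write $L^+:=L\cup\{L^\perp\}$ if $\dim H=3$, and $L^+:=L$ otherwise. Fix $\phi\in G_A$ and a projective line $\ell$. By Lemmas \ref{lem:four} and \ref{lem:three}, each generic circle $C\subset\ell$ determines a unique projective line $L(C)$ with $\phi(C)\subset L(C)^+$.

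We claim that $L(C)$ is locally constant. Choose different states $x,y\in C$ whose images are non-orthogonal elements of $L(C)$. If $C'$ is a generic circle through $x$ and $y$, then both images must lie on $L(C')$, so $L(C')=L(C)$. The circles through $x$ and $y$ that are close to $C$ cover a neighbourhood $O\subset\ell$ of a third state of $C$. All but countably many of them are generic, because each radius occurs at most twice among them. (Note that $C$ is not a great circle.) A generic circle $C''\subset\ell$ close to $C$ has an arc in $O$, and it meets each non-generic circle at most twice. So $\phi$ maps infinitely many states of $C''$ into $L(C)$, and $L(C'')=L(C)$.

The circles in $\ell$ with one fixed generic radius form a connected family that covers $\ell$. Hence $\phi(\ell)\subset L^+$ for some projective line $L$. The same argument for $\phi^{-1}$ gives $\phi^{-1}(L)\subset\ell^+$. Thus it suffices to exclude that $\dim H=3$ and $\phi(x)=L^\perp$ for some $x\in\ell$. In that case take a projective line $\ell_1\neq\ell$ through $x$ that does not contain $\ell^\perp$, so that $\ell^+\cap\ell_1^+=\{x\}$. The line $L_1$ associated with $\ell_1$ meets $L$, and the preimage of a common state can only be $x$. This gives $\phi(x)\in L$, a contradiction.

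So $\phi$ and $\phi^{-1}$ map projective lines into, and hence onto, projective lines. Lemma \ref{lem:coll} finishes the proof.
\end{proof}

\section{The construction of the set $A_*$}\label{sec:5}

The set $A_*$ will be a union of countably many compact sets, each algebraically independent over $\Q$. Each of them is obtained by the familiar method of Mycielski \cite{My}. The additional feature is that different sets are restricted on different scales, so that conditions imposed on them do not interfere. For a related construction, of a translation-invariant graph on $\R$ with an extension property for finite sets, see \cite{PeV}.

Enumerate the non-zero polynomials with integer coefficients, in any finite number of variables, as $P_1,P_2,\dots$. Put $\eta_0:=1$. Given $\eta_{k-1}$, put $\delta_k:=(\eta_{k-1}/3)^k$. Choose a set $E_k\subset(0,1)$ of measure at most $1/k$, which is a finite union of disjoint closed intervals of a common length $\varepsilon_k>0$, such that:
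\begin{itemize}
\item[(E1)] every interval of length $\delta_k$ in $[0,1]$ contains a component of $E_k$, and every interval of length $\delta_k$ in $\R$ contains a closed interval of length $\varepsilon_k$ disjoint from $E_k$,
\item[(E2)] none of $P_1,\dots,P_k$ vanishes at a tuple whose entries lie in pairwise different components of $E_k$,
\item[(E3)] for $j<k$, each component of $E_k$ is either contained in $E_j$ or disjoint from it.
\end{itemize}
To achieve this, take a sufficiently dense finite set of rational centres. Perturb them so that they avoid the earlier endpoints and the finitely many polynomial equations in (E2). Then take a sufficiently small rational $\varepsilon_k$. Finally, set $\eta_k:=\varepsilon_k/k$. All these choices can be made by a search through the rational numbers.

Let $I_n$ be the set of odd positive multiples of $2^n$. The sets $I_0,I_1,\dots$ partition the positive integers. We define
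$$
K_n:=\bigcap_{k\in I_n}E_k,\qquad A_*:=\bigcup_{n=0}^\infty K_n.
$$
Each $K_n$ is a compact null set, so $A_*\subset(0,1)$ is an $F_\sigma$ null set. Finitely many different elements of $K_n$ lie in different components of $E_k$ for all large $k\in I_n$. By (E2), $K_n$ is algebraically independent over $\Q$. We shall use this in the following form.

\begin{lemma}\label{lem:exchange}
For every subfield $\F\subset\R$ and every $n$ there is a set $B\subset K_n$ with $\#B\leq\#\F$ such that $K_n\setminus B$ is algebraically independent over $\F$.
\end{lemma}

\begin{proof}
Extend $K_n$ to a transcendence basis of $\R$ over $\Q$. For each element of $\F$ choose finitely many members of the basis over which it is algebraic. Let $B$ consist of the chosen members that lie in $K_n$.
\end{proof}

We call a function \emph{admissible} if it is a non-constant real rational function with no pole in $[0,1]$. A \emph{requirement at scale $k$} is a condition on $t\in[0,1]$ of one of two forms: $f(t)\notin E_k$ with $f$ admissible, or $f(t)\in E_k$ with $f$ admissible and $f([0,1])\subset[0,1]$.

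\begin{lemma}\label{lem:game}
To each admissible $f$ one can assign an integer $k(f)$ so that the following holds. Let $k_0\geq0$, and let $J\subset[0,1]$ be a closed interval of length $\eta_{k_0}$. Suppose that for each $k>k_0$ we are given at most one requirement at scale $k$, and that its function $f$ satisfies $k(f)\leq k$. Then uncountably many $t\in J$ meet all the requirements.
\end{lemma}

\begin{proof}
The derivative of $f$ has finitely many zeros, all of finite order. Hence there are constants $\gamma>0$ and $m\geq1$ such that $\gamma|I|^m\leq|f(I)|\leq m|I|$ for all intervals $I\subset[0,1]$, where $|\cdot|$ denotes length. Choose $k(f)\geq2m$ with $3^{m-k(f)}\leq\gamma$.

Let $k\geq k(f)$, and let $I\subset[0,1]$ be a closed interval of length $\eta_{k-1}/3$. Then $|f(I)|\geq\delta_k$. By (E1), for either form of requirement $f(I)$ contains a closed interval of length $\varepsilon_k$ consisting of permitted values. Take a point of $I$ that is mapped to its midpoint, and a closed subinterval of $I$ of length $\eta_k$ containing this point. Since $m\eta_k\leq\varepsilon_k/2$, the requirement holds on the whole subinterval.

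We apply this to the two outer thirds of a closed interval of length $\eta_{k-1}$. We get two disjoint closed subintervals of length $\eta_k$ on which the requirement at scale $k$, if there is one, holds. Starting with $J$ and iterating, we obtain a Cantor set of solutions.
\end{proof}

\begin{lemma}\label{lem:K}
The sets $K_n$ have the following properties.
\begin{itemize}
\item[(i)] If $f\neq g$ are admissible, then only countably many $t\in[0,1]$ satisfy $f(t),g(t)\in K_n$.
\item[(ii)] The set $A_*$ has arbitrarily small elements.
\item[(iii)] If a non-constant affine function $f\colon\R\to\R$ maps a non-empty relatively open subset of $K_n$ into $K_m$, then $f$ is the identity.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $\F$ be the field generated by the coefficients of $f$ and $g$, and let $B$ be the countable set given by Lemma \ref{lem:exchange}. The numbers $f(t),g(t)\in\F(t)$ are algebraically dependent over $\F$. If both lie in $K_n$, then they are equal or one of them lies in $B$. This leaves countably many $t$.

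For (ii), let $f(t)=\varepsilon t$ with $0<\varepsilon<1$, and choose $n$ with $2^n\geq k(f)$. Apply Lemma \ref{lem:game} to $J=[0,1]$ and the requirements $f(t)\in E_k$, $k\in I_n$.

For (iii), let $O\subset K_n$ be non-empty and relatively open, and assume that $f$ is not the identity. For a large $k_0\in I_n$ with $k_0\geq k(\mathrm{id})$, some component $E$ of $E_{k_0}$ satisfies $\emptyset\neq E\cap K_n\subset O$. By (E3), $E\subset E_j$ for all $j\in I_n$ with $j\leq k_0$. Take $J\subset E$ of length $\eta_{k_0}$, and require $t\in E_k$ for all $k\in I_n$ with $k>k_0$. There are uncountably many solutions, and all lie in $O$. If $m=n$, then by (i) some solution has $f(t)\notin K_m$. If $m\neq n$, we obtain the same by adding the requirement $f(t)\notin E_k$ for one large $k\in I_m$.
\end{proof}

The next lemma says that the adjacency graph of $A_*$ is countably saturated. It holds in every dimension.

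\begin{lemma}\label{lem:sat}
Let $S_0,S_1\subset P(H)$ be disjoint countable sets. Then there is a state $x\notin S_0\cup S_1$ such that $p(x,y)\in A_*$ for all $y\in S_1$ and $p(x,y)\notin A_*$ for all $y\in S_0$.
\end{lemma}

\begin{proof}
List $S_0\cup S_1$ without repetitions as $y_1,y_2,\dots$. By Baire's theorem there is a state $[v]$ for which the numbers $p([v],y_i)$ are pairwise different. For the same reason there is a state $[w]\neq[v]$ with $p([w],y_i)\neq p([v],y_i)$ for all $i$. Let $x_t$ be the state spanned by $(1-t)v+tw$. The functions $f_i(t):=p(x_t,y_i)$ are admissible, pairwise different, and take values in $[0,1]$.

For the indices $i$ with $y_i\in S_1$, choose pairwise different $n_i$ with $2^{n_i}\geq k(f_i)$, and require $f_i(t)\in E_k$ for all $k\in I_{n_i}$. For each $j$ with $y_j\in S_0$ and each $m$ different from all $n_i$, require $f_j(t)\notin E_k$ for one $k\in I_m$ with $k\geq k(f_j)$. As $I_m$ is infinite, we can use different $k$ for different $j$.

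By Lemma \ref{lem:game}, uncountably many $t$ meet all requirements. They satisfy $f_i(t)\in K_{n_i}$ and $f_j(t)\notin K_m$ for all $i,j,m$ as above. By Lemma \ref{lem:K}(i), only countably many of them have $f_j(t)\in K_{n_i}$ for some such $i$ and $j$. Also, only countably many have $x_t\in S_0\cup S_1$. For any other solution $t$, the state $x_t$ is as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:6}

Let $A=A_*$. Erd\H{o}s and Kakutani \cite{EK} proved that $\R\setminus\{0\}$ is a countable union of rationally independent sets if and only if the continuum hypothesis holds. The counting in the following lemma is in the spirit of their theorem.

\begin{lemma}\label{lem:aleph}
Let $W$ be a spread set with $\#W=\aleph_2$. Then only countably many non-constant affine functions on the affine hull of $W$ map $W$ into $A_*$.
\end{lemma}

\begin{proof}
Identify the affine hull with $\R^q$. Suppose that $f_\xi$, $\xi<\omega_1$, are pairwise different functions of this kind. Their coefficients generate a field $\F$ with $\#\F\leq\aleph_1$. By Lemma \ref{lem:exchange} there is a set $B\subset A_*$ with $\#B\leq\aleph_1$ such that each $K_n\setminus B$ is algebraically independent over $\F$. The equations
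$$
f_\xi=\beta\quad(\xi<\omega_1,\ \beta\in B),\qquad f_\xi=f_\zeta\quad(\xi<\zeta<\omega_1)
$$
define at most $\aleph_1$ proper affine subspaces, each containing at most $\aleph_1$ elements of $W$. So some $w\in W$ satisfies none of them. The numbers $f_\xi(w)$ are then uncountably many different elements of $A_*\setminus B$. Infinitely many of them lie in a single $K_n\setminus B$, and so are algebraically independent over $\F$. But they all lie in the field generated over $\F$ by the $q$ coordinates of $w$, whose transcendence degree over $\F$ is at most $q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Case 1. When the continuum hypothesis holds.} Let $H$ be separable, of finite or infinite dimension. We use the standard back-and-forth argument for countably saturated graphs (see for instance \cite{K}). Enumerate $P(H)$ as $x_\xi$, $\xi<\omega_1$. Begin with a map that sends two orthogonal states to two states with transition probability $\frac12$. It satisfies \eqref{eq:pres} on its domain, because $A_*$ contains no rational number.

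At stage $\xi$ we have an injection $\psi$ with countable domain on which \eqref{eq:pres} holds. If $x_\xi$ is not in the domain, then Lemma \ref{lem:sat} gives a state outside the range which is adjacent to $\psi(y)$ exactly when $x_\xi$ is adjacent to $y$. We take it as the image of $x_\xi$. In the same way we put $x_\xi$ into the range. At limit stages we take unions. The result is a bijection in $G_{A_*}$ that does not preserve orthogonality. So (i) fails.

\emph{Case 2. When the continuum hypothesis fails.} Let $3\leq\dim H<\infty$, let $\phi\in G_{A_*}$, and let $C$ be a circle. Since $\#C\geq\aleph_2$, the set $\phi(C)$ contains a spread set $W$ with $\#W=\aleph_2$. By Lemma \ref{lem:aleph}, each function $p(y,\cdot)|_W$ with $y\in\nb{W}$ is either constant or one of countably many functions. So $W$ satisfies the hypothesis of Lemma \ref{lem:key}.

By Lemma \ref{lem:K}(ii) there is an $n$ such that $Q:=K_n\cap(0,c^2)$ is not empty. The set
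$$
\cD:=\bigcup_{a\in Q}D_a\subset\nb{C}
$$
is homeomorphic to $Q\times\Sigma$, where $\Sigma$ is the unit sphere of $\{e_1,e_2\}^\perp$. It is locally compact, hence a Baire space. Lemma \ref{lem:key} gives a non-meagre $T\subset\cD$ such that $\phi(\nb{T})$ contains a circle.

We claim that $\nb{T}=C$. The inclusion $\supset$ is clear. Let $[v]\in\nb{T}$. The closed sets $\{y\in\cD\colon p([v],y)\in K_m\}$, $m\geq0$, cover $T$. So one of them contains a product $O\times\Sigma'$, where $O\subset Q$ and $\Sigma'\subset\Sigma$ are non-empty and relatively open, and $\Sigma'$ is connected. As $K_m$ contains no interval, $p([v],\cdot)$ is constant on $\{a\}\times\Sigma'$ for each $a\in O$. By Lemma \ref{lem:axis} its value there is
$$
f(a)=\begin{cases}a|v_1|^2/c^2&\text{if }[v]\in\ell,\\(1-a/c^2)|v_3|^2&\text{otherwise.}\end{cases}
$$
The affine function $f$ maps $O$ into $K_m$. It is not constant, because $0\notin K_m$. By Lemma \ref{lem:K}(iii) it is the identity. So $[v]\in\ell$ and $|v_1|=c$, that is, $[v]\in C$. This proves the claim.

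Thus $\phi(C)$ contains a circle $C'$. The same result for $\phi^{-1}$ shows that $\phi^{-1}(C')$ contains a circle $C''$. Then $C''\subset C$, so $C''=C$ and $\phi(C)=C'$. Hence $\phi$ and $\phi^{-1}$ map circles onto circles. They therefore preserve the collinearity of triples, and $\phi$ maps projective lines onto projective lines. By Lemma \ref{lem:coll}, $\phi$ is a Wigner symmetry. So (i) holds.
\end{proof}

We end with a remark and two questions. If no regularity is required of $A$, then in finite dimensions Problem \ref{prob} has a negative answer in ZFC. To see this, run the back-and-forth construction for $2^{\aleph_0}$ steps, deciding along the way which numbers belong to $A$. Start with the two-point map above and the decisions $\frac13\in A$ and $0,\frac12\notin A$. To add a state $x$ to the domain, first decide its undecided transition probabilities to the current domain arbitrarily. Fewer than $2^{\aleph_0}$ numbers have occurred so far, as decided values or as real coordinates of chosen vectors. So there is a vector whose real coordinates are algebraically independent over the field they generate. Let the image of $x$ be the state it spans. Its transition probabilities to the current range are pairwise different and undecided, and we decide them so that \eqref{eq:pres} holds. States are added to the range in the same way.

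We do not know whether it is consistent with ZFC that Problem \ref{prob} has a positive answer for all Borel sets at once. We also do not know whether the failure of the continuum hypothesis implies statement (i) of Theorem \ref{thm:main} when $\dim H=\infty$. Our proof needs $\aleph_2$ states of $\phi(C)$ in a finite-dimensional subspace.

\end{document}
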